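\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Hil}{\mathcal H}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Range of the attenuated ray transform]{An elementary proof of the range characterization of the attenuated ray transform for unitary connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Paternain, Salo and Uhlmann on the range of the attenuated ray transform of a unitary connection on a simple surface. It uses no microlocal analysis and assumes no injectivity theorem. It also shows that the finite dimensional correction term in their result for 1-forms is always zero.
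\end{abstract}

\maketitle

\section{Introduction}

This paper is about deciding which functions occur as the data of a ray transform. For integrals over lines in the plane the answer is given by the classical moment conditions. For integrals over the geodesics of a simple surface, Pestov and Uhlmann \cite{PU04} identified the range with that of an operator built from boundary data. Paternain, Salo and Uhlmann \cite{PSU15} extended this to transforms attenuated by a unitary connection, and deduced a description of the range on symmetric tensors. Our purpose is to give a simpler proof of their theorem.

Throughout, $(M,g)$ is a compact oriented \emph{simple} surface: $\partial M$ is strictly convex, and each pair of points is joined by exactly one geodesic, which varies smoothly with the pair. A \emph{unitary connection} is a smooth 1-form $A$ with values in the skew-Hermitian $n\times n$ matrices, and $d_A=d+A\wedge$. We write $SM$ for the unit circle bundle, $\phi_t$ for the geodesic flow, $X$ for its generator, and $\partial_+(SM)$, $\partial_-(SM)$ for the closed sets of incoming and outgoing unit vectors over $\partial M$. Functions and 1-forms on $M$ are regarded as functions on $SM$. The attenuated ray transform of $f\in C^\infty(SM,\C^n)$ is
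\[
I_Af=u|_{\partial_+(SM)},\qquad\text{where}\quad (X+A)u=-f,\quad u|_{\partial_-(SM)}=0 .
\]
Its restrictions to smooth $\C^n$-valued functions and 1-forms on $M$ are $I_A^0$ and $I_A^1$.

For $w\in C^\infty(\partial_+(SM),\C^n)$, let $w^\sharp$ solve $(X+A)w^\sharp=0$ with $w^\sharp|_{\partial_+(SM)}=w$. Let $\mathcal S^\infty$ be the space of those $w$ for which $w^\sharp$ is smooth on $SM$. The boundary operators $P_\pm:\mathcal S^\infty\to C^\infty(\partial_+(SM),\C^n)$ of \cite{PSU15} are recalled in Section \ref{sec:range}. Finally, $\mathfrak H_A$ is the space of smooth $\C^n$-valued 1-forms $\eta$ with $d_A\eta=d_A^*\eta=0$ whose pullback to $\partial M$ vanishes.

\begin{Theorem}\label{thm:main}
Let $A$ be a unitary connection on a simple surface $(M,g)$, and let $u\in C^\infty(\partial_+(SM),\C^n)$.
\begin{enumerate}
\item $u$ is in the range of $I_A^0$ if and only if $u=P_-w$ for some $w\in\mathcal S^\infty$.
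\item $u$ is in the range of $I_A^1$ if and only if $u=P_+w+I_A^1\eta$ for some $w\in\mathcal S^\infty$ and $\eta\in\mathfrak H_A$.
\end{enumerate}
Moreover $\mathfrak H_A=0$, so that $I_A^1$ and $P_+$ have the same range.
\end{Theorem}

Items (1) and (2) are the main theorem of \cite{PSU15}. We have not found the last assertion in the literature.

The proof in \cite{PSU15} rests on the surjectivity of $(I_A^0)^*$. That is derived, by the method of \cite{PU05}, from the injectivity theorem of \cite{PSU12} and the fact that $(I_A^0)^*I_A^0$ is an elliptic pseudodifferential operator. The proof also needs a surjectivity theorem for $(I_A^1)^*$, the elliptic boundary theory of $d_A+d_A^*$, and a solvability result obtained from a Carleman estimate. The later range theorems in \cite{AA,AMU} again go through surjectivity of adjoints and pseudodifferential operators. Monard and Paternain \cite{MP} allow non-unitary connections, with injectivity as a hypothesis.

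Here we solve the transport equation directly among functions with one-sided Fourier series in $v$ (Theorem \ref{thm:onto}), and read off Theorem \ref{thm:main}. A computation in polar coordinates and the Fredholm alternative reduce this solvability to a uniqueness statement, which the Pestov identity supplies. Apart from the basic geometry of simple surfaces, we use only the Fredholm theory of compact operators, Sobolev embeddings, and the Dirichlet problem for the scalar Laplacian.

Several ingredients are known. Theorem \ref{thm:onto} is essentially contained in the work of Bohr and Paternain \cite{BP}, where it is obtained from injectivity and microlocal analysis. The closest antecedent of our proof is due to Salo and Uhlmann \cite[Section 4]{SU}. For $A=0$ they produce holomorphic solutions for all data in the range of $\id+iW$, where $W$ is the smoothing operator of \cite{PU04}, and they note that antiholomorphic sources give further solutions. Since $\id+iW$ was not known to be onto, they then turn to pseudodifferential operators. The new point here is that the antiholomorphic sources already remove the cokernel (Proposition \ref{prop:fredholm}). The operator $W$ with a connection is studied in \cite{MP}. The Pestov identity with a connection, and the use of a holomorphic integrating factor to give the curvature a sign, come from \cite{PSU12}. The device for shifting Fourier degrees comes from \cite{PSU13,PSU15}. We prove all of these in the form needed.

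Section \ref{sec:prelim} fixes notation, and Section \ref{sec:range} defines and computes $P_\pm$. Section \ref{sec:onto} proves the solvability theorem, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We use the following facts, for which see \cite[Chapter 3]{PSU23}. A simple surface is a disk without conjugate points. The exit time $\tau(x,v)$ is finite and continuous. The map $(x,\xi)\mapsto(x,\exp_x\xi)$ is a diffeomorphism from its natural domain onto $M\times M$. Finally, $M$ lies in the interior $N^\circ$ of another simple surface $N$. We fix such an $N$, together with a smooth oriented orthonormal frame $e_1,e_2$ on it, and extend $A$ to a unitary connection on $N$. The notation below applies to both surfaces.

\subsection{Geometry of $SM$ and Fourier modes}
Let $V$ generate the positive rotations of the fibres, let $X_\perp=[X,V]$, and let $K$ be the Gaussian curvature. Then $[V,X_\perp]=X$ and $[X,X_\perp]=-KV$. Put
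\[
D=X+A,\qquad D_\perp=[D,V]=X_\perp-(VA).
\]
Since $V^2A=-A$, it follows that
\begin{equation}\label{eq:brackets}
[V,D_\perp]=D,\qquad [D,D_\perp]=-KV-\star F_A,
\end{equation}
where $\star F_A=XVA+X_\perp A+[A,VA]$ is the skew-Hermitian matrix function $\star(dA+A\wedge A)$ on the surface. For a function $f$ on the surface, $Df=d_Af$ and $D_\perp f=\star d_Af$.

Let $(\cdot,\cdot)$ be the $L^2$ product for the Liouville measure, linear in the first slot. The operator $V$ is skew-symmetric. As $A$ is unitary, $(Du,u')=-(u,Du')$ whenever the pointwise product $\langle u,u'\rangle$ vanishes on the boundary, and the same holds for $D_\perp$.

A smooth function has a Fourier expansion $u=\sum_{k\in\Z}u_k$, where $u_k$ lies in the space $\Omega_k$ of smooth functions with $Vu_k=iku_k$. Every subseries converges in $C^\infty$. Functions on the surface form $\Omega_0$, and 1-forms form $\Omega_{-1}\oplus\Omega_1$. The twisted Guillemin--Kazhdan operators \cite{GK} are
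\[
\mu_\pm=\tfrac12(D\pm iD_\perp),\qquad\text{so that}\quad D=\mu_++\mu_-,\quad D_\perp=i(\mu_--\mu_+).
\]
By \eqref{eq:brackets}, $\mu_\pm$ maps $\Omega_k$ to $\Omega_{k\pm1}$, and the formal adjoint of $\mu_-$ is $-\mu_+$. For $A=0$ we write $\eta_\pm$. Define
\[
\A_m^\pm=\{u\in C^\infty(SM,\C^n)\,;\ u=u_m+u_{m\pm2}+u_{m\pm4}+\cdots\}.
\]
Comparing Fourier modes gives, for any smooth $u$,
\begin{equation}\label{eq:trunc}
D(u_{m\pm1}+u_{m\pm3}+\cdots)=\mu_\mp u_{m\pm1}+(Du)_{m\pm2}+(Du)_{m\pm4}+\cdots.
\end{equation}
In particular $D$ maps $\A^\pm_{m\pm1}$ into $\A^\pm_m$.

\subsection{The transport equation on the larger surface}
For $f\in C_c^\infty(SN^\circ,\C^n)$, let $G_\pm f$ be the solution of $Du=f$ on $SN$ that vanishes on $\partial_\pm(SN)$. If $E(x,\xi)\in U(n)$ is the parallel transport of $A$ along $t\mapsto\exp_x t\xi$, $0\le t\le1$, then
\begin{equation}\label{eq:G}
G_-f(x,v)=-\int_0^{\tau(x,v)}E(x,tv)^{-1}f(\phi_t(x,v))\,dt,
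\end{equation}
and there is a similar formula for $G_+$. Extend $g$ and $A$ slightly beyond $N$, and $f$ by zero. Since $\tau$ is continuous and $f$ vanishes near the boundary, the upper limit in \eqref{eq:G} can locally be replaced by a constant. Hence $G_\pm f$ is smooth on $SN$. The product $\langle G_+f,G_-f'\rangle$ vanishes on all of $\partial(SN)$, so
\begin{equation}\label{eq:Gadj}
(G_+f,f')=(G_+f,DG_-f')=-(f,G_-f').
\end{equation}

\section{Description of the range}\label{sec:range}

Let $\alpha:\partial_+(SM)\to\partial_-(SM)$ be the scattering relation, which sends the initial vector of a maximal geodesic to its final vector. Let $C_A:\partial_-(SM)\to U(n)$ be the parallel transport along the maximal geodesic ending at a given vector. For $w\in\mathcal S^\infty$ put $Qw=w^\sharp|_{\partial(SM)}$; this equals $w$ on $\partial_+(SM)$ and $C_A\,(w\circ\alpha^{-1})$ on $\partial_-(SM)$. For a function $q$ on $\partial(SM)$ put
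\[
Bq=(C_A^{-1}q)\circ\alpha-q|_{\partial_+(SM)}.
\]
Integration along geodesics shows that
\begin{equation}\label{eq:ftc}
I_A(Du)=B(u|_{\partial(SM)}),\qquad u\in C^\infty(SM,\C^n).
\end{equation}
The even and odd parts of the fibrewise Hilbert transform are
\[
\Hil_+u=-i\sum_{k\ \mathrm{even}}\operatorname{sgn}(k)u_k,\qquad \Hil_-u=-i\sum_{k\ \mathrm{odd}}\operatorname{sgn}(k)u_k,
\]
with $\operatorname{sgn}(0)=0$. The operators in Theorem \ref{thm:main} are $P_\pm=B\Hil_\pm Q$. The next lemma is the factorization of \cite{PU04,PSU15}, written without adjoints.

\begin{Lemma}\label{lem:P}
Suppose $W\in C^\infty(SM,\C^n)$ and $DW=0$. Then $w=W|_{\partial_+(SM)}$ lies in $\mathcal S^\infty$, and
\[
P_-w=I_A^0(-2i\mu_-W_1),\qquad P_+w=-I_A^1(\star d_AW_0).
\]
\end{Lemma}

\begin{proof}
We have $w^\sharp=W$, so $P_\pm w=I_A(D\Hil_\pm W)$ by \eqref{eq:ftc}. From \eqref{eq:trunc} and the equations $\mu_+W_{k-1}+\mu_-W_{k+1}=0$ we get
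\begin{align*}
D\Hil_-W&=-i\mu_-W_1+i\mu_+W_{-1}=-2i\mu_-W_1,\\
D\Hil_+W&=-i\mu_-W_2+i\mu_+W_{-2}=i(\mu_+-\mu_-)W_0=-\star d_AW_0.\qedhere
\end{align*}
\end{proof}

\section{Surjectivity of the transport operator}\label{sec:onto}

\begin{Theorem}\label{thm:onto}
For every unitary connection on a simple surface $M$ and every $m\in\Z$, the maps $D:\A^\pm_{m\pm1}\to\A^\pm_m$ are onto.
\end{Theorem}

Complex conjugation replaces $A$ by the unitary connection $\bar A$ and interchanges $\A_m^+$ and $\A_{-m}^-$. It is therefore enough to treat the upper sign. For a unitary connection $A$ on $N$, consider the following existence and uniqueness statements.

\begin{itemize}
\item[$(\mathrm E_m)$] On $SM$, the map $D:\A^+_{m+1}\to\A^+_m$ is onto.
\item[$(\mathrm U_m)$] If $u\in C^\infty(SN,\C^n)$ vanishes on $\partial(SN)$, $u_k=0$ for $k<m$, and $Du\in\Omega_{m-1}$, then $u=0$.
\end{itemize}

The index can be shifted. The function $h(x,v)=g(v,e_1)+ig(v,e_2)$ has modulus one and degree one. Hence $h^{-1}Xh$ is a purely imaginary 1-form, and
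\begin{equation}\label{eq:shift}
(X+A)(h^mu)=h^m(X+A+m\,h^{-1}Xh)u .
\end{equation}
Thus $(\mathrm E_m)$ and $(\mathrm U_m)$ for $A$ are equivalent, respectively, to $(\mathrm E_0)$ and $(\mathrm U_0)$ for the unitary connection $A+m\,h^{-1}Xh$.

\subsection{Uniqueness implies existence}
We begin with a computation. The operator $R$ below is a multiple of the operator called $W^*$ in \cite{PU04} and $W_{A,\perp}$ in \cite{MP}.

\begin{Lemma}\label{lem:kernel}
There is an operator $R$, with smooth integral kernel on $N^\circ\times N^\circ$, such that
\[
2(G_-\mu_+\varphi)_0=\varphi+R\varphi\quad\text{in $N^\circ$, for all }\varphi\in C_c^\infty(N^\circ,\C^n).
\]
\end{Lemma}

\begin{proof}
Fix $y\in N^\circ$. Use the coordinates $x=\exp_y\xi$, where $\xi=(r\cos\theta,r\sin\theta)$ in the frame $e_1,e_2$. The metric is $dr^2+b^2d\theta^2$ with $b=rJ$, where $J(y,\xi)>0$ is the Jacobian of $\exp_y$. In the gauge $E=E(y,\xi)$ the connection $\tilde A=E^{-1}dE+E^{-1}AE$ has no radial part, so $\tilde A=\omega\,d\theta$. Put $\tilde\varphi=E^{-1}\varphi$. At the unit vector $\partial_r$ we have
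\[
2E^{-1}\mu_+\varphi=E^{-1}(d_A\varphi+i\star d_A\varphi)=\partial_r\tilde\varphi-ib^{-1}(\partial_\theta+\omega)\tilde\varphi .
\]
Insert this in \eqref{eq:G}, average over $\theta$, and integrate by parts in $\theta$ for each $r>0$:
\[
2(G_-\mu_+\varphi)_0(y)=\varphi(y)+\frac{i}{2\pi}\iint\Big(\frac{\omega}{b^2}+\frac{\partial_\theta b}{b^3}\Big)E^{-1}\varphi\;b\,dr\,d\theta .
\]
Here $b\,dr\,d\theta$ is the area form, and $(y,\xi)\mapsto(y,x)$ is a diffeomorphism. So it remains to see that $\omega/r^2$ and $\partial_\theta b/r^3$ are smooth in $(y,\xi)$.

Write $d\tilde A=\kappa\,d\xi^1\wedge d\xi^2$, with $\kappa$ smooth in $(y,\xi)$. Then $\partial_r\omega=r\kappa$, and $\omega=0$ at $r=0$. Also $\partial_r^2b=-Kb$, with $b=0$ and $\partial_rb=1$ at $r=0$. Integrating,
\[
\omega=r^2\int_0^1t\,\kappa(y,t\xi)\,dt,\qquad b=r-r^3\int_0^1t(1-t)\,K(\exp_yt\xi)\,J(y,t\xi)\,dt .
\]
Both integrals are smooth in $(y,\xi)$, and $\partial_\theta=\xi^1\partial_{\xi^2}-\xi^2\partial_{\xi^1}$ is a smooth vector field annihilating $r$. This proves the claim.
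\end{proof}

\begin{Proposition}\label{prop:fredholm}
$(\mathrm U_m)$ implies $(\mathrm E_m)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:shift} we may take $m=0$. Any $f\in\A_0^+$ equals $Du$ for some smooth $u$ on $SM$: extend $f$ and apply $G_+$. By \eqref{eq:trunc}, $f-D(u_1+u_3+\cdots)\in\Omega_0$. It therefore suffices to show that
\[
\mathcal Y=\{f\in C^\infty(N,\C^n)\,;\ f|_M\in D\A_1^+\}
\]
is all of $C^\infty(N,\C^n)$.

Call $f\in C_c^\infty(SN^\circ,\C^n)$ an \emph{antiholomorphic source} if $f_k=0$ for all $k>0$. For such $f$, formula \eqref{eq:trunc} with $u=G_+f$ shows that
\[
Tf:=\mu_-(G_+f)_1\in\mathcal Y .
\]
For $\varphi\in C_c^\infty(N^\circ,\C^n)$, formula \eqref{eq:Gadj} gives
\begin{equation}\label{eq:dual}
(Tf,\varphi)=-(G_+f,\mu_+\varphi)=(f,G_-\mu_+\varphi).
\end{equation}

We first use sources of degree zero. For these, \eqref{eq:dual} and Lemma \ref{lem:kernel} give $2Tf=f+R^*f$ in $N^\circ$. Choose a real $\chi\in C_c^\infty(N^\circ)$ with $\chi=1$ on $M$. For every $f\in C^\infty(N,\C^n)$, the function $f+\chi R^*\chi f$ agrees on $M$ with $2T(\chi f)$, so it lies in $\mathcal Y$. The operator $\chi R\chi$ has a smooth, compactly supported kernel. By the Fredholm alternative, $\mathcal Y$ therefore contains every smooth function orthogonal to the finite dimensional space
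\[
Z=\ker(\id+\chi R\chi)\subset C_c^\infty(N^\circ,\C^n).
\]
Consequently it is enough to prove $Z\subset\mathcal Y$. This will follow if every $\varphi\in Z$ orthogonal to $Z\cap\mathcal Y$ is zero. Note that such a $\varphi$ is orthogonal to all of $\mathcal Y$.

We now use all antiholomorphic sources. Let $u=G_-\mu_+\varphi$. By \eqref{eq:dual}, $u$ is orthogonal to each of them, so $u_k=0$ for $k\le0$. Thus, on each fibre, $u$ is the boundary value of a function holomorphic in the unit disk. Over a point of $\partial N$ it vanishes on the outgoing half circle, and hence on the whole circle, by Schwarz reflection. So $u-\varphi$ vanishes on $\partial(SN)$, has no modes of negative degree, and satisfies
\[
D(u-\varphi)=\mu_+\varphi-D\varphi=-\mu_-\varphi\in\Omega_{-1}.
\]
By $(\mathrm U_0)$ we get $u=\varphi$, and therefore $\varphi=u_0=0$.
\end{proof}

\subsection{Positive curvature}

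\begin{Lemma}\label{lem:pestov}
If the Hermitian matrix $i\star F_A$ is nonnegative on $N$, then $(\mathrm U_1)$ holds.
\end{Lemma}

\begin{proof}
Since $DV=VD+D_\perp$, the relations \eqref{eq:brackets} give
\[
DVVD-VDDV=D_\perp VD-VDD_\perp=-D^2+V(KV+\star F_A).
\]
Let $u$ be as in $(\mathrm U_1)$. Apply this identity to $u$ and pair with $u$. Both $u$ and $Vu$ vanish on $\partial(SN)$, so we obtain the Pestov identity
\[
\norm{VDu}^2=\big[\norm{DVu}^2-(KVu,Vu)\big]+\norm{Du}^2+\sum_{k\ge1}k\,(i\star F_A\,u_k,u_k).
\]
The left side is zero, because $Du\in\Omega_0$. The last sum is nonnegative by hypothesis. By Santal\'o's formula, the bracket is an integral over the maximal geodesics of $\int(|\dot z|^2-K|z|^2)\,dt$, where $z(t)$ is $Vu$ along the geodesic, written in a parallel unitary frame. This index form is nonnegative, since $z$ vanishes at both ends and there are no conjugate points. Hence $Du=0$, and the boundary condition gives $u=0$.
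\end{proof}

\subsection{General connections}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
By \eqref{eq:shift} it suffices to prove $(\mathrm E_1)$ for all unitary connections. Lemma \ref{lem:pestov} and Proposition \ref{prop:fredholm} prove it when $i\star F_A\ge0$, and in particular for the scalar operator $X$.

Take a real $\sigma\in C^\infty(N)$ with $\star d\star d\sigma=-1$. The purely imaginary 1-form $\vartheta=i\star d\sigma=\eta_+\sigma-\eta_-\sigma$ satisfies $i\star d\vartheta=1$. By $(\mathrm E_1)$ for $X$ there is a scalar $\lambda'\in\A_2^+$ with $X\lambda'=2\eta_+\sigma$. Then $\lambda=\lambda'-\sigma$ lies in $\A_0^+$ and solves $X\lambda=\vartheta$ on $SM$. Scalar functions in $\A_0^+$ form a closed algebra, so multiplication by $e^{s\lambda}$ preserves every $\A_m^+$, for all $s\in\R$.

Given $A$, fix $s$ so large that $i\star F_{A+s\vartheta}=i\star F_A+s\,\id\ge0$ on $N$. For $f\in\A_1^+$ we can then solve $(X+A+s\vartheta)u=e^{-s\lambda}f$ with $u\in\A_2^+$. The function $e^{s\lambda}u$ lies in $\A_2^+$ and satisfies $(X+A)(e^{s\lambda}u)=f$.
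\end{proof}

\begin{Remark}
Statement $(\mathrm U_1)$ is immediate from the injectivity of $I_A^0$ on $N$, which is proved in \cite{PSU12}. If one quotes that result, as \cite{PSU15} does, the last two subsections can be omitted.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For item (2) we need a decomposition of 1-forms, whose proof is given last.

\begin{Lemma}\label{lem:hodge}
Every smooth $\C^n$-valued 1-form on $M$ can be written as $d_Ap+\star d_Aa$, with $p,a\in C^\infty(M,\C^n)$ and $p|_{\partial M}=0$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:P} with $W=w^\sharp$ gives the ``if'' parts of (1) and (2).

Let $f\in C^\infty(M,\C^n)$. Theorem \ref{thm:onto} provides $U^\pm\in\A^\pm_{\pm1}$ with $DU^\pm=f$. In particular $\mu_-U_1^+=f$. The function $W=\frac i2(U^+-U^-)$ satisfies $DW=0$ and $-2i\mu_-W_1=f$. By Lemma \ref{lem:P}, $I_A^0f=P_-w$ with $w=W|_{\partial_+(SM)}$. This proves (1).

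Let $\beta=d_Ap+\star d_Aa$ be any smooth 1-form, decomposed as in Lemma \ref{lem:hodge}. By \eqref{eq:ftc}, $I_A^1(d_Ap)=0$. Theorem \ref{thm:onto} provides $U^\pm\in\A^\pm_{\pm2}$ with $DU^\pm=\mu_\pm a$. The function $W=U^++U^--a$ satisfies $DW=0$ and $W_0=-a$. By Lemma \ref{lem:P}, $I_A^1\beta=I_A^1(\star d_Aa)=P_+w$ with $w=W|_{\partial_+(SM)}$. This proves (2), with $\eta=0$.

Finally, let $\eta\in\mathfrak H_A$. By Stokes' theorem, $\eta$ is orthogonal to $d_Ap$ when $p|_{\partial M}=0$, because $d_A^*\eta=0$. It is orthogonal to every $\star d_Aa$, because $d_A\eta=0$ and the pullback of $\eta$ to $\partial M$ vanishes. Lemma \ref{lem:hodge} then forces $\eta=0$.
\end{proof}

It remains to prove the lemma. The pairing used below is the one behind the classical uniqueness theorem for Riemann--Hilbert problems with a positive definite jump matrix (cf.\ \cite{GoK}).

\begin{proof}[Proof of Lemma \ref{lem:hodge}]
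Fix $x_0\in\partial M$ and an integer $s\ge3$, so that $H^s\subset C^1$. Let $\mathcal X^s$ be the space of pairs $p,a\in H^{s+1}(M,\C^n)$ with $p|_{\partial M}=0$ and $a(x_0)=0$. Consider the operator
\[
L_A(p,a)=d_Ap+\star d_Aa
\]
from $\mathcal X^s$ to the $\C^n$-valued 1-forms of class $H^s$.

The operator $L_0$ is an isomorphism. Indeed, given $\beta$, the Dirichlet problem $d\star dp=d\star\beta$, $p|_{\partial M}=0$, has a unique solution $p\in H^{s+1}$ \cite[Section 5.1]{Ta}. Then $\star(\beta-dp)$ is closed on the disk $M$, so it equals $-da$ for a unique $a\in H^{s+1}$ with $a(x_0)=0$. The difference $L_A-L_0$ has order zero and is compact by Rellich's theorem. So $L_A$ is an isomorphism as soon as it is injective.

Suppose $L_A(p,a)=0$, and put $\psi_\pm=a\pm ip$. Since
\[
L_A(p,a)=Dp+D_\perp a=i\mu_-\psi_--i\mu_+\psi_+,
\]
and the two terms have different degrees, we have $\mu_\pm\psi_\pm=0$. As $A$ is unitary, the scalar function $q=\langle\psi_-,\psi_+\rangle$ satisfies
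\[
\bar\partial q=\eta_-q=\langle\mu_-\psi_-,\psi_+\rangle+\langle\psi_-,\mu_+\psi_+\rangle=0 .
\]
Thus $q$ is holomorphic on $M$, and on $\partial M$ it takes the real values $|a|^2$. By the maximum principle $\operatorname{Im}q=0$, so $q$ is constant and equal to $|a(x_0)|^2=0$. Hence $a$, and with it $\psi_\pm$, vanishes on $\partial M$.

Now let $f\in C^\infty(M,\C^n)$, and use Theorem \ref{thm:onto} to write $f=DU^\pm$ with $U^\pm\in\A^\pm_{\pm1}$. Then
\[
(\psi_\pm,f)=-(D\psi_\pm,U^\pm)=-(\mu_\mp\psi_\pm,U^\pm)=0,
\]
because $U^\pm$ has no mode of degree $\mp1$. Therefore $\psi_\pm=0$, that is, $p=a=0$.

So $L_A$ is an isomorphism for every $s\ge3$. For smooth $\beta$, the unique solution of $L_A(p,a)=\beta$ in $\mathcal X^3$ then lies in every $\mathcal X^s$, and is smooth.
\end{proof}

\end{document}
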